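# The largest derivative: a short proof of the SBQP and QMA lower bounds for approximate counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kretschmer proved an SBQP query lower bound for the AND of two approximate counting instances, and deduced an oracle separation of SBP from QMA. We give a self-contained one-page proof of the underlying degree bound, in the optimal form $\Omega(\min\{w,\sqrt{N/w}\})$. After rescaling, the largest partial derivative of the polynomial exceeds 1 everywhere on a certain square. If the degree is low, every partial derivative is at most 1 somewhere on that square. The proof uses only Lagrange interpolation, the mean value theorem and Euler's sine product.

## 1. Introduction

Fix integers $w\ge1$ and $N\ge 2w$. In the problem $\mathsf{ApxCount}_{N,w}$ we have membership queries to a set $A\subseteq[N]$. We must distinguish $|A|\ge 2w$ (yes) from $|A|\le w$ (no). In $\mathsf{AND}_2\circ\mathsf{ApxCount}_{N,w}$ we have two sets, each satisfying this promise, and must decide whether both are yes instances.

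An *SBQP algorithm* is a quantum algorithm that, for some $\alpha>0$, accepts yes instances with probability at least $2\alpha$ and no instances with probability at most $\alpha$. The number $\alpha$ may be arbitrarily small. A *QMA protocol* receives an $m$-qubit witness and has completeness $2/3$ and soundness $1/3$. In both models, $T$ denotes the number of queries.

### Previous results

**Kretschmer [1]** proved that an SBQP algorithm for $\mathsf{AND}_2\circ\mathsf{ApxCount}_{N,w}$ needs $T=\Omega(\min\{\sqrt w,\sqrt{N/w}\})$. He deduced the same bound on $mT$ for QMA protocols for $\mathsf{ApxCount}_{N,w}$, and an oracle relative to which $\mathsf{SBP}\not\subset\mathsf{QMA}$. The core is a degree bound for bivariate polynomials [1, Theorem 11]. Its proof passes from lattice points to real points by Markov's inequality, restricts to a hyperbola, converts a symmetric Laurent polynomial into an ordinary one, and applies Paturi's growth bound. A further argument, using the Coppersmith–Rivlin inequality, gives $\Omega(w)$ when $N=2^{\Omega(w)}$ [1, Theorem 13].

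**Aaronson, Kothari, Kretschmer and Thaler [2]** obtained the optimal SBQP bound $\Omega(\min\{w,\sqrt{N/w}\})$. They also showed that a QMA protocol needs $m=\Omega(w)$ or $T=\Omega(\sqrt{N/w})$. Their proof keeps the hyperbola and the Laurent polynomial. It adds a second symmetrization, which is related to the first by approximation theory and Chernoff bounds.

**Nirkhe [3]** recently reproved that QMA tradeoff with a one-variable argument. It uses in-place amplification, inclusion–exclusion, truncation of the polynomial, and the small-error degree bound for OR. It does not give the SBQP theorem or the bivariate degree bound.

### What is new

Put
$$
L=\bigl(\{2w,\dots,N\}\times\{0,\dots,w\}\bigr)\cup\bigl(\{0,\dots,w\}\times\{2w,\dots,N\}\bigr),
$$
$$
D=\min\Bigl\{2w+2,\ \tfrac1{64}\sqrt{N/w}\Bigr\}.
$$

**Theorem 1.** *Let $p(x,y)$ be a real polynomial with $|p|\le1$ on $L$ and $|p(2w,2w)|\ge2$. Then $p$ has total degree at least $D$.*

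**Theorem 2.** *Every SBQP algorithm for $\mathsf{AND}_2\circ\mathsf{ApxCount}_{N,w}$ makes at least $D/2$ queries.*

Theorem 1 contains both degree bounds of [1]. Theorem 2 is the main result of [1], at the optimal strength of [2]. The term $2w+2$ cannot be increased, because $2\binom{x}{w+1}\binom{y}{w+1}$ satisfies the hypotheses of Theorem 1.

The asymptotic query bounds are known, and our contribution is the proof. It works directly with the lattice points, so it needs neither an extension to real points nor a second symmetrization. It has no hyperbola and no Laurent polynomial, and it quotes no inequality from approximation theory. One argument covers all $N$, $w$ and $\alpha$.

Section 2 proves Theorem 1. Section 3 deduces Theorem 2, the QMA bound and the oracle separation. Section 4 is an optional supplement, which gives a short proof of the sharper QMA tradeoff of [2, 3] from the same interpolation lemma.

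**Borrowed ideas.** Aaronson [4] combined the mean value theorem with V. A. Markov's inequality for higher derivatives to prove a one-variable degree bound. Our Lemma 3 is an elementary discrete form of that inequality. Interpolation at the squares is familiar from Špalek's dual polynomial for OR [5], which builds on ideas of Buhrman and Szegedy. Choosing the largest derivative resembles choosing the maximal term of a power series in Wiman–Valiron theory.

## 2. Proof of Theorem 1

We use the convention $0^0=1$. We need one estimate along an arm of $L$, and one across it.

**Lemma 3 (along).** *Let $q$ be a real polynomial of degree at most $d$, and let $a\in\mathbb R$ and $H>0$. For every $i\ge0$,*
$$
|q^{(i)}(a)|\le \frac{10^i}{(iH)^i}\,\max_{k\in\{0,\dots,d\}}|q(a+Hk^2)|.
$$

*Proof.* By an affine change of variable, assume $a=0$ and $H=1$. Lagrange interpolation gives $q=\sum_{k=0}^d q(k^2)\,\ell_k$, where
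$$
\ell_0(x)=\prod_{l}\Bigl(1-\frac{x}{l^2}\Bigr),\qquad
\ell_k(x)=c_k\,\frac{x}{k^2}\prod_{l\ne k}\Bigl(1-\frac{x}{l^2}\Bigr)\quad(k\ge1).
$$
Here $l$ ranges over $1,\dots,d$, and
$$
|c_k|=\prod_{l\neq k}\frac{l^2}{|l-k|\,(l+k)}=\frac{2\,(d!)^2}{(d-k)!\,(d+k)!}\le2 .
$$
Comparing coefficients in Euler's product $\prod_{l\ge1}(1-z^2/l^2)=\sin(\pi z)/(\pi z)$ gives
$$
e_i:=\sum_{1\le l_1<\dots<l_i}\frac1{(l_1\cdots l_i)^2}=\frac{\pi^{2i}}{(2i+1)!}.
$$
In absolute value, the coefficient of $x^i$ in $\ell_0$ is at most $e_i$. The coefficient in $\ell_k$ is at most twice the sum of those terms of $e_i$ that involve the index $k$. Each term involves $i$ indices, so
$$
\sum_{k=0}^d|\ell_k^{(i)}(0)|\le i!\,(1+2i)\,e_i=\frac{\pi^{2i}\,i!}{(2i)!}\le\frac{10^i}{i^i}.\qquad\blacksquare
$$

**Lemma 4 (across).** *Let $f$ be a real polynomial, and let $0\le j\le w$. There is $\xi\in[0,w]$ with*
$$
|f^{(j)}(\xi)|\le(4j/w)^j\max_{y\in\{0,\dots,w\}}|f(y)|.
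$$

*Proof.* For $j=0$ take $\xi=0$. Otherwise let $h=\lfloor w/j\rfloor\ge w/(2j)$. The mean value theorem for finite differences gives $\xi\in[0,jh]$ with
$$
h^jf^{(j)}(\xi)=\sum_{k=0}^j(-1)^{j-k}\binom jk f(kh).
$$
The binomial coefficients sum to $2^j$, and $2/h\le 4j/w$. $\blacksquare$

**Proof of Theorem 1.** Suppose $p$ has degree $d<D$. Since $p$ is not constant, $d\ge1$. Hence
$$
d\le 2w+1\qquad\text{and}\qquad 2w+4000\,wd^2\le 64^2wd^2\le N .
$$
Let $Q=[0,2w]^2$, and define
$$
p_{ij}=(10w)^{i+j}\,\partial_x^i\partial_y^j\,p .
$$
Only finitely many $p_{ij}$ are nonzero. **Choose $i,j\ge0$ to maximize $M=\max_Q|p_{ij}|$.** Then $M\ge|p(2w,2w)|\ge2$.

*The chosen derivative is large everywhere on $Q$.* By maximality, both first partial derivatives of $p_{ij}$ have absolute value at most $M/(10w)$ on $Q$. Any two points of $Q$ differ by at most $2w$ in each coordinate. So throughout $Q$,
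$$
|p_{ij}|\ \ge\ M-4w\cdot\frac{M}{10w}\ =\ \frac{3M}5\ >\ 1. \tag{1}
$$

*The chosen derivative is small somewhere on $Q$.* The hypotheses are unchanged by swapping $x$ and $y$, so assume $i\ge j$. Since $i+j\le d\le2w+1$, we have $j\le w$.

Let $f(y)=\partial_x^ip(2w,y)$. For integers $0\le y\le w$ and $0\le k\le d$, the point $(2w+4000wk^2,\,y)$ lies in $L$. Lemma 3, with $a=2w$ and $H=4000w$, therefore gives $|f(y)|\le 1/(400wi)^{i}$ for all these $y$. Lemma 4 now gives $\xi\in[0,w]$ with
$$
|p_{ij}(2w,\xi)|\ \le\ (10w)^{i+j}\,\frac{(4j/w)^j}{(400wi)^i}\ =\ \frac{(40j)^j}{(40i)^i}\ \le\ 1 .
$$
This contradicts (1). $\blacksquare$

The last display shows why both arms of $L$ matter. Derivatives along an arm gain a factor, and derivatives across it lose one. With two arms, we can always use the one along which we differentiate more often.

## 3. The query lower bounds

We use one fact about quantum algorithms, due to Beals et al. [6]: after $T$ queries, every amplitude is a polynomial of degree at most $T$ in the membership bits. This holds because the entries of a query matrix are affine in these bits, and the other gates do not depend on them.

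**Proof of Theorem 2.** The acceptance probability $P(A_0,A_1)$ is a real multilinear polynomial of degree at most $2T$. Following Minsky and Papert [7], average it over independent uniformly random sets of sizes $x$ and $y$. A monomial with $a$ bits of $A_0$ and $b$ bits of $A_1$ has average
$$
\binom xa\binom yb\Big/\left[\binom Na\binom Nb\right],
$$
which is a polynomial of degree $a+b$ in $(x,y)$. So the average of $P/\alpha$ is a polynomial $p(x,y)$ of degree at most $2T$. It lies in $[0,1]$ on $L$, and $p(2w,2w)\ge2$. Theorem 1 gives $2T\ge D$. $\blacksquare$

For QMA we use the trace of a power of the acceptance operator. This device comes from the proof that $\mathsf{QMA}\subseteq\mathsf{PP}$ (Kitaev and Watrous; see Vyalyi [8]). It makes amplification of the verifier unnecessary.

A verifier with oracle $A$ accepts a witness $\psi$ with probability $\langle\psi|E_A|\psi\rangle$. Here $E_A$ is a $2^m\times2^m$ matrix with $0\preceq E_A\preceq I$, whose entries are polynomials of degree at most $2T$. Its largest eigenvalue is at most $1/3$ on no instances and at least $2/3$ on yes instances. For $k\ge1$, the function $\tau_k(A)=2^{-m}\operatorname{Tr}(E_A^k)$ is therefore a real multilinear polynomial of degree at most $2Tk$, and
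$$
\begin{aligned}
0\le\tau_k(A)&\le1 &&\text{for all }A,\\
\tau_k(A)&\le3^{-k} &&\text{if }|A|\le w,\\
\tau_k(A)&\ge2^{-m}(2/3)^k &&\text{if }|A|\ge2w.
\end{aligned}\tag{2}
$$

**Corollary 5.** *Every QMA protocol for $\mathsf{ApxCount}_{N,w}$ satisfies $4T(5m+3)\ge D$.*

*Proof.* Let $k=5m+3$, $\alpha=3^{-k}$ and $P(A_0,A_1)=\tau_k(A_0)\tau_k(A_1)$. If either set has size at most $w$, then $0\le P\le\alpha$. If both have size at least $2w$, then $P\ge4^{-m}(4/3)^k\alpha\ge2\alpha$, because $(4/3)^5>4$ and $(4/3)^3>2$. The degree of $P$ is at most $4Tk$. Average as in the proof of Theorem 2 and apply Theorem 1. $\blacksquare$

**Corollary 6.** *There are an oracle $O$ and languages $L_0,L_1\in\mathsf{SBP}^O$ with $L_0\cap L_1\notin\mathsf{SBQP}^O$ and $L_0\notin\mathsf{QMA}^O$.*

*Proof.* This is the usual diagonalization. Level $n\ge1$ of the oracle holds two sets $A_0^n,A_1^n$ that satisfy the promise for $N=4^n$ and $w=2^{n-1}$. Let $L_b=\{1^n:|A_b^n|\ge2w\}$. Querying one random element shows that $L_b\in\mathsf{SBP}^O$.

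Enumerate the polynomial-time candidate SBQP machines for $L_0\cap L_1$, with their thresholds, and the candidate QMA verifiers for $L_0$. Treat them one at a time. Since $D=2^{\Omega(n)}$, we can choose an unfixed level $n$ at which the current machine's resources fall below the bound of Theorem 2 or Corollary 5. Fix as empty every other unfixed level that it can query on input $1^n$. The lower bound supplies sets for level $n$ that satisfy the promise and make the machine fail. Fix these sets and continue. Levels that are never fixed are empty. $\blacksquare$

This recovers all the lower bounds and separations of [1].

## 4. Supplement: the sharper QMA tradeoff

Nothing above depends on this section. As in [2, 3], we average over sets with independent elements. As in [3], we split off a low-degree part that soundness controls. The ordinary interpolation remainder and Lemma 3 then replace the truncation, the division and the OR degree bound of [3]. That paper also treats general thresholds and has a better constant for $m$, which we do not pursue.

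**Theorem 7** (the tradeoff of [2]). *Every QMA protocol for $\mathsf{ApxCount}_{N,w}$ has $9(m+2)>w$ or $T\ge\frac1{2000}\sqrt{N/w}$.*

*Proof.* Put $n=m+2$ and $k=9n$, and suppose $k\le w$. Since $T\ge1$, we may assume $N>4w$. Let $A$ contain each element independently with probability $tw/N$, and let $F(t)=\mathbb E\,\tau_k(A)$. Then $F$ is a polynomial of degree at most $d=18Tn$, and $0\le F\le1$ on $[0,N/w]$.

For $0\le t\le1/9$, a union bound gives
$$
\Pr[|A|\ge w]\le\binom Nw\Bigl(\frac{w}{9N}\Bigr)^w\le(e/9)^w\le3^{-k}.
$$
For $t=4$, Chebyshev's inequality gives $\Pr[|A|<2w]\le1/w\le1/2$. So by (2),
$$
F(t)\le2\cdot3^{-k}\ \text{ on }[0,\tfrac19],\qquad F(4)\ge2^{-m-1}(2/3)^k=2\cdot256^n\,3^{-k}.
$$

Let $G$ be the polynomial of degree less than $n$ that agrees with $F$ at the points $t_l=l/(9n)$, for $l=1,\dots,n$. By Lagrange's formula and $n^n/n!\le e^n$,
$$
|G(4)|\le2\cdot3^{-k}\sum_{l=1}^n\frac{(36n)^{n-1}}{(l-1)!\,(n-l)!}
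=2\cdot3^{-k}\,\frac{(72n)^{n-1}}{(n-1)!}\le256^n\,3^{-k}.
$$
The interpolation remainder is $F(4)-G(4)=\frac{F^{(n)}(\xi)}{n!}\prod_l(4-t_l)$ for some $\xi\in[0,4]$. Apply Lemma 3 with $a=\xi$ and $H=(N/w-4)/d^2$, so that all its nodes lie in $[0,N/w]$. This gives
$$
\Bigl(\frac{256}{3^9}\Bigr)^n\le F(4)-G(4)\le\frac{4^n}{n!}\Bigl(\frac{10}{nH}\Bigr)^n\le\Bigl(\frac{40e}{n^2H}\Bigr)^n .
$$
Hence $n^2H<10^4$, and so $N/w=4+324\,T^2n^2H<(2000\,T)^2$. $\blacksquare$
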